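# Large deviations for the Ornstein–Uhlenbeck process with shift from one likelihood identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bercu–Richou large deviation principle for the joint maximum likelihood estimator of the drift and shift of an Ornstein–Uhlenbeck process. We add one parameter to the model, so that the log-likelihood can be maximized by inspection. Both large deviation bounds then follow by comparing densities. The proof uses only the formulas of Itô and Girsanov, and compactness. In a separate section we derive the sharp asymptotics for the drift estimator from a single Laplace integral, correcting two constants.

## 1. The theorem, earlier proofs, and what is new

Fix $\theta<0$ and $\gamma\in\mathbb R$. Let $P$ be the law of
$$dX_t=(\theta X_t+\gamma)\,dt+dB_t,\qquad X_0=0,\qquad 0\le t\le T,$$
where $B$ is a standard Brownian motion. With all integrals over $[0,T]$, the maximum likelihood estimators are
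$$\hat\theta_T=\frac{T\int X\,dX-X_T\int X\,dt}{T\int X^2dt-(\int X\,dt)^2},\qquad
\hat\gamma_T=\frac{X_T\int X^2dt-\int X\,dX\int X\,dt}{T\int X^2dt-(\int X\,dt)^2}.$$
Define
$$I_0(c)=\begin{cases}-\dfrac{(c-\theta)^2}{4c},&c\le\theta/3,\\[1ex] 2c-\theta,&c\ge\theta/3,\end{cases}
\qquad
I(c,d)=\begin{cases}I_0(c)+\frac12\left(\gamma-\frac{d\theta}{c}\right)^2,&c\ne0,\\ -\theta,&c=d=0,\\ +\infty,&c=0,\ d\neq0.\end{cases}$$

**Theorem 1** (Bercu and Richou [1, Theorem 2.1]). *The pair $V_T=(\hat\theta_T,\hat\gamma_T)$ satisfies the large deviation principle (LDP) with speed $T$ and good rate function $I$. That is, the sets $\{I\le r\}$ are compact, and for all open $G$ and closed $C$ in $\mathbb R^2$,*
$$\liminf_{T\to\infty}\tfrac1T\log P(V_T\in G)\ge-\inf_G I,\qquad \limsup_{T\to\infty}\tfrac1T\log P(V_T\in C)\le-\inf_C I .$$

### Earlier proofs

For the model without shift, Florens-Landais and Pham [4] found the rate $I_0$, and Bercu and Rouault [3] found sharp asymptotics. Both had to handle a cumulant generating function that is not steep.

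Bercu and Richou [1] avoided non-steepness by using the statistic $X_T/\sqrt T$. Their proof of Theorem 1 has four parts:

1. They compute the limiting cumulant generating function of three statistics by Gaussian matrix calculations.
2. They check steepness, apply the Gärtner–Ellis theorem, and compute a Legendre transform in three variables.
3. They prove that $V_T$ is exponentially equivalent to a simplified estimator. This uses a second cumulant generating function and a second application of Gärtner–Ellis.
4. They apply the contraction principle and minimize.

Their later paper [2] streamlines this method for the model without shift. It still uses a cumulant generating function, Gärtner–Ellis and a Legendre transform. These are the simplest proofs I know of.

### What is new

Section 2 proves Theorem 1 in full without parts 1–3. The new ingredient is the explicit family of laws (2) and its likelihood (3). This one identity gives exponential tightness, both bounds, and the rate function. No moment or Laplace transform of the process is computed. No ergodic theorem or theorem of large deviation theory is used.

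Several ideas are borrowed. The statistic $X_T/\sqrt T$ comes from [1], and the one-variable minimization in Step 5 appears in [2]. Obtaining a lower bound from the upper bound for a tilted law is classical [5, §2.3]. Enlargements of curved exponential families of processes were studied by Küchler and Sørensen [6].

Section 3 is not needed for Theorem 1. It gives a shorter proof of the other theorem of [1], on sharp asymptotics.

## 2. Proof of Theorem 1

Let $W$ be Wiener measure on $C[0,T]$, and let $X$ be the coordinate process. Put $H=\mathbb R^2\times[0,\infty)$ and
$$U_T=(y,x,s)=\Big(\frac{X_T}{\sqrt T},\ \ \frac1T\int X_t\,dt,\ \ \frac1T\int (X_t-x)^2dt\Big)\in H .$$
We also write $u=(y,x,s)$ for a general point of $H$. Neighbourhoods are taken in $H$.

Almost surely $s>0$. Itô's formula $\int X\,dX=(X_T^2-T)/2$ gives
$$\hat\theta_T=\frac{y^2-1-2xy/\sqrt T}{2s},\qquad \hat\gamma_T=\frac y{\sqrt T}-x\,\hat\theta_T. \tag{1}$$

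### Step 1. The likelihood identity

For $v=(a,m,k)\in\mathbb R^2\times(0,\infty)$, let $Q_v$ be the law of
$$dX_t=(f(t)-kX_t)\,dt+dB_t,\quad X_0=0,\qquad f(t)=km+2ka\sqrt T\,e^{k(t-T)}. \tag{2}$$
The original model is $P=Q_{v_0}$, where $v_0=(0,-\gamma/\theta,-\theta)$. The new parameter $a$ pushes the path just before time $T$. The shape of the push is chosen so that $kf-f'$ is the constant $k^2m$.

Girsanov's theorem [7, Chapter 7] says that $Q_v$ is equivalent to $W$, with log-density $\int(f-kX)\,dX-\frac12\int(f-kX)^2dt$. Integrating by parts,
$$\log\frac{dQ_v}{dW}=f(T)X_T+\int(kf-f')X\,dt-\frac k2(X_T^2-T)-\frac{k^2}2\int X^2dt-\frac12\int f^2dt .$$
After division by $T$, the five terms are
$$2kay+\frac{kmy}{\sqrt T},\qquad k^2mx,\qquad -\frac k2(y^2-1),\qquad -\frac{k^2}2(s+x^2),\qquad -\frac{k^2m^2}2-ka^2+O(T^{-1/2}).$$
Adding them gives
$$\begin{gathered}\frac1T\log\frac{dQ_v}{dW}=q_v(U_T)+O\Big(\frac{1+|y|}{\sqrt T}\Big),\\
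q_v(u)=\frac k2(1+y^2)-\frac{k^2s}2-k(y-a)^2-\frac{k^2}2(x-m)^2,\end{gathered} \tag{3}$$
where the implied constant depends only on $v$. We read off three facts.

**(A)** $q_v(u)+|y|\to-\infty$ as $u\to\infty$ in $H$. Indeed, the coefficients of $y^2$, $x^2$ and $s$ are all negative.

**(B)** The supremum over $v$ is
$$q^*(u):=\sup_v q_v(u)=\frac{(1+y^2)^2}{8s},$$
which is $+\infty$ if $s=0$. If $s>0$, it is attained only at $v(u)=\big(y,\,x,\,\frac{1+y^2}{2s}\big)$. The map $u\mapsto v(u)$ is injective.

**(C)** Fix parameters $v,w$, a point $u\in H$ and $\delta>0$. For every small enough neighbourhood $N$ of $u$ and all large $T$,
$$\Big|\frac1T\log\frac{dQ_v}{dQ_w}-\big(q_v(u)-q_w(u)\big)\Big|\le\delta\quad\text{on }\{U_T\in N\}.$$

Set $J_v=q^*-q_v\ge0$. This function is lower semicontinuous. By (A) and $q^*\ge0$, its level sets are compact, and they lie in $\{s>0\}$. By (B), $J_{v(u)}$ vanishes at $u$ and nowhere else.

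### Step 2. Upper bound

*For every $v$ and $r\in\mathbb R$, if $D\subset H$ is closed and $J_v>r$ on $D$, then $Q_v(U_T\in D)=O(e^{-rT})$.*

By (3) and (A), there is a compact set $K$ such that, for large $T$, we have $dQ_v/dW\le e^{-rT}$ on $\{U_T\notin K\}$. Hence $Q_v(U_T\notin K)\le e^{-rT}$.

For each $u\in D\cap K$, choose $w$ with $q_w(u)-q_v(u)>r$. By (C), $u$ has an open neighbourhood $N$ such that, for large $T$, we have $dQ_v/dQ_w\le e^{-rT}$ on $\{U_T\in N\}$. Hence $Q_v(U_T\in N)\le e^{-rT}$. Finitely many such neighbourhoods cover $D\cap K$, which proves the claim.

### Step 3. Lower bound

Write $J=J_{v_0}$.

*If $u\in\{s>0\}$ and $N$ is a neighbourhood of $u$, then $\liminf\frac1T\log P(U_T\in N)\ge-J(u)$.*

Take $w=v(u)$, so that $q_w(u)-q_{v_0}(u)=J(u)$. Given $\delta>0$, shrink $N$ to an open neighbourhood for which (C) holds. Then, for large $T$,
$$P(U_T\in N)\ge e^{-T(J(u)+\delta)}\,Q_w(U_T\in N).$$
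The function $J_w$ has compact level sets and vanishes only at $u$, so its infimum over $H\setminus N$ is positive. Step 2, applied to $Q_w$, gives $Q_w(U_T\in N)\to1$. Since $\delta$ is arbitrary, the claim follows.

### Step 4. Passing to the estimators

By (1), $V_T=F_T(U_T)$, where $F_T$ converges locally uniformly on $\{s>0\}$ to the continuous map
$$F(u)=(c,-cx),\qquad c=\frac{y^2-1}{2s}.$$
This has the following consequence.

> If $L\subset\{s>0\}$ is compact, $G$ is open and $F(L)\subset G$, then there is an open set $N\supset L$ such that $\{U_T\in N\}\subset\{V_T\in G\}$ for all large $T$.

Define $\tilde I(p)=\inf\{J(u):s>0,\ F(u)=p\}$. A finite infimum is attained, because the level sets of $J$ are compact in $\{s>0\}$. So $\{\tilde I\le r\}=F(\{J\le r\})$ is compact.

Let $G$ be open. For each $u$ with $F(u)\in G$, take $L=\{u\}$ and apply Step 3. This gives $\liminf\frac1T\log P(V_T\in G)\ge-\inf_G\tilde I$.

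Let $C$ be closed and $r<\inf_C\tilde I$. Take $L=\{J\le r\}$ and $G=\mathbb R^2\setminus C$. Since $J>r$ outside $N$, Step 2 gives
$$P(V_T\in C)\le P(U_T\notin N)=O(e^{-rT}).$$
Thus $V_T$ satisfies the LDP with good rate function $\tilde I$.

### Step 5. The rate function

By (3) and (B),
$$J(u)=j(y,s)+\tfrac12(\theta x+\gamma)^2,\qquad j(y,s)=\frac{(1+y^2)^2}{8s}-\frac\theta2(y^2-1)+\frac{\theta^2s}2 .$$
The constraint $F(u)=(c,d)$ says that $y^2=1+2cs$ and $d=-cx$. So the two terms of $J$ can be minimized separately.

Substituting for $y^2$ in the first term gives
$$j=c+\frac1{2s}+\frac{(c-\theta)^2s}2,\qquad\text{where } s>0 \text{ and } 1+2cs\ge0. \tag{4}$$

- If $c\ge\theta/3$, the unconstrained minimizer $s=1/(c-\theta)$ is admissible, since $1+2cs=(3c-\theta)/(c-\theta)\ge0$. The minimum is $2c-\theta$.
- If $c\le\theta/3$, then $|c-\theta|\le2|c|$, so (4) decreases on the admissible interval $0<s\le1/(2|c|)$. The minimum is at the right endpoint and equals $-(c-\theta)^2/(4c)$.

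In both cases the minimum is $I_0(c)$.

Now consider the second term. If $c\ne0$, then $x=-d/c$ and the term equals $\frac12(\gamma-d\theta/c)^2$. If $c=d=0$, then $x$ is free and the minimum is $0$. If $c=0\ne d$, no $x$ is admissible. Hence $\tilde I=I$, and Theorem 1 is proved. ∎

Applying Theorem 1 to sets $A\times\mathbb R$ and $\mathbb R\times A$ gives the two corollaries in [1]. The estimator $\hat\theta_T$ satisfies the LDP with good rate $\inf_dI(c,d)=I_0(c)$, and $\hat\gamma_T$ satisfies it with good rate $\inf_cI(c,d)$.

## 3. Complement: sharp asymptotics

Let $\mu=-\gamma/\theta$. Write $p_T(c)=P(\hat\theta_T\ge c)$ for $c>\theta$, and $p_T(c)=P(\hat\theta_T\le c)$ for $c<\theta$.

**Theorem 2.** *For $c\neq\theta$, we have $p_T(c)\sim C_T(c)\,e^{-(T+\mu^2)I_0(c)}$ as $T\to\infty$, where*
$$C_T(c)=\begin{cases}
\dfrac{4|c|^{7/2}}{|\theta|\,|c^2-\theta^2|\sqrt{\pi T(c+\theta)(3c-\theta)}},&c<\theta/3,\\[3ex]
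\dfrac{\Gamma(1/4)}{24\pi\,(|c|T)^{1/4}},&c=\theta/3,\\[3ex]
\dfrac{(2c-\theta)^{5/2}}{|\theta|\,(c-\theta)^{3/2}\sqrt{\pi T(3c-\theta)}},&c>\theta/3.
\end{cases}$$

For $c\notin\{\theta/3,0\}$ this is the sharp large deviation theorem of [1], in different notation. The two remaining values are discussed after the proof.

The proof in [1] uses a chaos expansion and treats four cases separately, two of them with time-dependent changes of measure. We instead estimate one density by the saddlepoint method [8] and integrate it.

With $x$ and $s$ as before, put
$$S=Ts,\qquad T'=T+x^2,\qquad z=\frac{X_T-x}{\sqrt{T'}},\qquad \sigma=\frac S{T'},\qquad\kappa=\frac{1+z^2}{2\sigma}.$$
By (1), $\hat\theta_T=(z^2-1)/(2\sigma)$ exactly. We use the same letters for these random variables and their values.

**Lemma 3.** *Uniformly on compact subsets of $\{\sigma>0\}$, the density of $(z,x,\sigma)$ under $W$ is*
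$$(1+o(1))\,\frac{T^{3/2}\kappa^{5/2}}{2\pi^{3/2}\sqrt\sigma}\exp\Big(-T'\,\frac{(1+z^2)^2}{8\sigma}-\frac{z^2}2\Big).$$

*Proof.* We use the classical Fourier expansion of Brownian motion. Under $W$, the variables $\xi_n=\sqrt{2/T}\int\sin(n\pi t/T)\,dX_t$, $n\ge1$, are independent standard Gaussians. Expand $X$ in cosines, and expand $1$ and $1-2t/T$ in sines. This gives
$$S=\sum_n\frac{T^2\xi_n^2}{n^2\pi^2},\qquad R_1:=X_T=\sum_{n\text{ odd}}\frac{\sqrt{8T}}{n\pi}\xi_n,\qquad R_2:=2x-X_T=\sum_{n\text{ even}}\frac{\sqrt{8T}}{n\pi}\xi_n .$$

For $k>0$, the measure $e^{-k^2S/2}dW$ has mass
$$\prod_n\Big(1+\frac{k^2T^2}{n^2\pi^2}\Big)^{-1/2}=\sqrt{\frac{kT}{\sinh kT}}.$$
After normalization, the $\xi_n$ remain independent centred Gaussians, and so do $R_1$ and $R_2$. Their variances are the sums of $8T/(n^2\pi^2+k^2T^2)$ over odd and even $n$ respectively:
$$\nu_1=\frac2k\tanh\frac{kT}2,\qquad \nu_2=\frac2k\Big(\coth\frac{kT}2-\frac2{kT}\Big).$$
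Therefore
$$E_W\big[e^{-k^2S/2};\,R_1\in dr_1,\,R_2\in dr_2\big]=\Phi(k)\,dr_1dr_2,\qquad 
\Phi(k)=\sqrt{\frac{kT}{\sinh kT}}\ \prod_{i=1}^2\frac{e^{-r_i^2/(2\nu_i)}}{\sqrt{2\pi \nu_i}}.$$
For almost every $(r_1,r_2)$, this identity extends analytically to $|\arg k|<\pi/4$. The series show that $\operatorname{Re}\nu_i>0$ there.

Let $(z,x,\sigma)$ range over a compact subset of $\{\sigma>0\}$. All estimates below are uniform on that set. We have $r_{1,2}=x\pm\sqrt{T'}z$, so
$$\frac T2+\frac{r_1^2+r_2^2}4=\kappa S .$$
Take $k=(\kappa^2+2i\omega/\sqrt S)^{1/2}$ with $\omega\in\mathbb R$. Then $\operatorname{Re}k\ge\max(\kappa,|k|/\sqrt2)$. Hence, uniformly in $\omega$,
$$\frac1{\nu_1}=\frac k2+O(T^{-2}),\qquad \frac1{\nu_2}=\frac k2+\frac1T+O(T^{-2}),$$
and so
$$\Phi(k)=(1+o(1))\frac{\sqrt{2T}\,k^{3/2}}{4\pi}\,e^{-k\kappa S-z^2/2}.$$

By Fourier inversion, the density of $(R_1,R_2,S)$ is
$$\frac1{2\pi\sqrt S}\int_{\mathbb R} e^{k^2S/2}\Phi(k)\,d\omega
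=\frac{\sqrt{2T}}{8\pi^2\sqrt S}\,e^{-\kappa^2S/2-z^2/2}\int_{\mathbb R}(1+o(1))\,k^{3/2}e^{S(k-\kappa)^2/2}\,d\omega .$$
To justify the inversion and pass to the limit, note that $\operatorname{Re}\sqrt{\kappa^2+2ih}-\kappa$ is at least a positive constant times $\min(h^2,|h|^{1/2})$. So, for some $\eta>0$ and large $T$,
$$\operatorname{Re}\tfrac S2(k-\kappa)^2=-\kappa S(\operatorname{Re}k-\kappa)\le-\eta\min(\omega^2,|\omega|^{1/2}).$$
Also $|k|^2=O(1+|\omega|)$, so the last integrand has an integrable bound independent of $T$.

For bounded $\omega$, that integrand is $\kappa^{3/2}e^{-\omega^2/(2\kappa^2)}+o(1)$. The integral is therefore $\sqrt{2\pi}\,\kappa^{5/2}+o(1)$. Multiplying by the Jacobian $2(T')^{3/2}$ of $(z,x,\sigma)\mapsto(r_1,r_2,S)$ gives the lemma. ∎

*Proof of Theorem 2.* On compact subsets of $\{s>0\}$, the difference $(z,x,\sigma)-U_T$ tends to $0$ uniformly. By Step 2, we may therefore restrict $(z,x,\sigma)$ to a box $[-M,M]^2\times[1/M,M]$, with $M>|\mu|$ large, at a cost of $O(e^{-T(I_0(c)+1)})$.

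Put $b=\theta x+\gamma$. Girsanov's formula reads
$$\log\frac{dP}{dW}=T'\Big(\frac\theta2(z^2-1)-\frac{\theta^2\sigma}2\Big)+b\big(\sqrt{T'}z+x\big)-\frac{Tb^2}2 .$$
So under $P$ the exponent in Lemma 3 becomes
$$-(T+x^2)\,j(z,\sigma)-\tfrac12\big(\sqrt T\,b-z\big)^2+bx+o(1).$$
As a function of $x$, the factor $e^{-(\sqrt Tb-z)^2/2}$ has mass $\sqrt{2\pi/T}/|\theta|$ and concentrates at $x=\mu$, where $b=0$. Integrating over $x\in[-M,M]$ leaves the following density for $(z,\sigma)$, uniformly on the box:
$$(1+o(1))\,\frac{T\kappa^{5/2}}{\pi|\theta|\sqrt{2\sigma}}\ e^{-(T+\mu^2)\,j(z,\sigma)}. \tag{5}$$

Write $\tau=(z^2-1)/(2\sigma)$. We must integrate (5) over $\{\tau\ge c\}$ if $c>\theta$, and over $\{\tau\le c\}$ if $c<\theta$. The function $I_0$ is strictly decreasing to the left of $\theta$ and strictly increasing to its right. So on this region $j$ attains its minimum $I_0(c)$ only at the points with $\tau=c$ found in Step 5. By compactness, only neighbourhoods of these points contribute. We apply Laplace's method there.

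*Case $c>\theta/3$.* There are two minimizers, given by
$$\sigma=\frac1{c-\theta},\qquad z^2=\frac{3c-\theta}{c-\theta},\qquad \kappa=2c-\theta.$$
Near each one use the coordinates $(\tau,\sigma)$, with Jacobian $\sigma/|z|$. By (4), at the minimizers $\partial_\tau j=2$, $\partial_\sigma j=0$ and $\partial_\sigma^2j=\sigma^{-3}$. The prefactor of $e^{-(T+\mu^2)I_0(c)}$ is therefore asymptotic to
$$2\cdot\frac{T\kappa^{5/2}}{\pi|\theta|\sqrt{2\sigma}}\cdot\frac\sigma{|z|}\cdot\frac1{2T}\cdot\sqrt{\frac{2\pi\sigma^3}T}=C_T(c).$$

*Case $c\le\theta/3$.* The only minimizer is $z=0$, $\sigma=1/(2|c|)$, where $\kappa=|c|$. Use the coordinates $(\tau,z)$, whose Jacobian at this point is $1/(2c^2)$. By (4),
$$j=-\frac{(\tau-\theta)^2}{4\tau}+\beta(\tau)z^2+\frac{|\tau|z^4}{1-z^2},\qquad\beta(\tau)=\frac{(\tau+\theta)(3\tau-\theta)}{4|\tau|}.$$
At the minimizer, $|\partial_\tau j|=|c^2-\theta^2|/(4c^2)\ne0$. The prefactor is therefore asymptotic to
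$$\frac{T|c|^3}{\pi|\theta|}\cdot\frac1{2c^2}\cdot\frac{4c^2}{T|c^2-\theta^2|}\int_{\mathbb R}e^{-T(\beta(c)z^2+|c|z^4)}\,dz .$$
If $c<\theta/3$, then $\beta(c)>0$ and the integral is asymptotic to $\sqrt{\pi/(T\beta(c))}$. If $c=\theta/3$, then $\beta(c)=0$ and the integral equals $\frac12\Gamma(1/4)(|c|T)^{-1/4}$. In both cases we obtain $C_T(c)$. ∎

**The two corrected constants.** The arXiv version of [1] states a constant larger than ours by a factor $\sqrt2$ at $c=\theta/3$, and by a factor $e^2$ at $c=0$. I have not compared the journal version. Both corrections can be checked independently of the proof above.

- At $c=\theta/3$, the extra factor enters in the evaluation of $A_T$ in [1, §5.3]. Substituting the limit of $\sqrt T\,\tau(a_T)$ given there into that paper's formula for $H$ yields the numerical factor $1/3$, where $\sqrt2/3$ is printed.
- At $c=0$, take $\gamma=0$. Then $X_T-x$ is a centred Gaussian with variance $1/(2|\theta|)+O(T^{-2})$. Hence $P(\hat\theta_T\ge0)\le P(|X_T-x|\ge\sqrt T)\sim e^{\theta T}/\sqrt{\pi|\theta|T}$, which excludes the factor $e^2$.
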